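\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{dichotomy}[theorem]{Dichotomy Theorem}
\theoremstyle{definition}
\newtheorem{definitions}[theorem]{Definitions}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Free}{Free}

\title{The Complexity of Generalised Colouring\\ without Additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cP_1,\dots,\cP_k$ be non-trivial graph properties, closed under taking induced subgraphs. A $(\cP_1,\dots,\cP_k)$-colouring of a graph is a partition of its vertices whose $i$th part induces a graph in $\cP_i$. Farrugia [Electron.\ J.\ Combin.\ {\bf 11} (2004), R46] used unique factorisation to show that deciding whether such a colouring exists is NP-hard, apart from ordinary 2-colouring, provided that $k\ge2$ and the properties are additive. We remove this proviso: the problem is NP-hard as soon as one property contains all edgeless graphs and another contains all matchings. In particular, colouring with three colours is NP-hard for every infinite property. For properties given by finitely many forbidden induced subgraphs we prove a dichotomy: the list version is NP-complete or solvable in time $n^{O(\log n)}$, according to a decidable criterion. The same alternative holds without lists for mixtures of additive and co-additive properties, the situation left open by Alekseev, Farrugia and Lozin. When each property forbids a single graph, we determine exactly which cases are polynomial and which are NP-complete.
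\end{abstract}

\section{Introduction}

By a \emph{property} we mean a class of finite simple graphs that contains the null graph and is \emph{induced-hereditary}, that is, closed under isomorphism and under deleting vertices. It is \emph{non-trivial} if it contains $K_1$ but does not contain every graph. It is \emph{additive} if it is closed under disjoint unions, and \emph{co-additive} if it is closed under joins. The graphs with no induced subgraph in a set $\cF$ form the property $\Free(\cF)$, which is \emph{finitely defined} if $\cF$ is finite. We write $\cO$ for the edgeless graphs, $\cK$ for the complete graphs, and $\cM$ for the \emph{matchings}, the graphs of maximum degree at most one.

A \emph{$(\cP_1,\dots,\cP_k)$-colouring} of a graph gives each vertex a colour from $\{1,\dots,k\}$ so that the vertices of colour $i$ induce a graph in $\cP_i$. The graphs that have such a colouring form the \emph{product} $\cP_1\circ\cdots\circ\cP_k$. For fixed properties, the \emph{colouring problem} is to recognise these graphs. In the \emph{list problem}, each vertex also comes with a list of the colours that it may take. We always assume $k\ge2$.

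Which of these problems are hard? For the related task of finding a largest induced subgraph with a property, Lewis and Yannakakis~\cite{LY} proved NP-hardness for every infinite non-trivial property. For colouring, Achlioptas~\cite{Ach} settled the case in which all colours forbid the same single graph, confirming a conjecture of Brown~\cite{Br}. Farrugia~\cite{F} then proved a conjecture of Kratochv\'{\i}l and Schiermeyer~\cite{KS}: for additive non-trivial properties the colouring problem is NP-hard, unless it is ordinary 2-colouring. His proof rests on the unique factorisation theorem of Mih\'ok, Semani\v{s}in and Vasky~\cite{MSV}, Mih\'ok~\cite{Mi}, and Farrugia and Richter~\cite{FR}. Extensions to some larger families appear in~\cite{Fth}.

Without additivity the situation is different. Factorisations need not be unique~\cite{MSV}, and there are many polynomial cases; for example, one can decide in polynomial time whether a graph splits into two split graphs~\cite{FHKM}. Alekseev, Farrugia and Lozin~\cite{AFL} studied an additive property paired with a co-additive one. They solved the case in which the first has bounded clique number and the second has bounded independence number, and asked where the boundary of tractability lies in the remaining gap. They singled out $\cO\circ\Free(2K_2,P_4)$ as a small open case, and pointed out that almost nothing was known for properties that are neither additive nor co-additive. The case $\cP_1=\cO$ was studied further by Dabrowski, Lozin and Stacho~\cite{DLS}.

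We prove three main results. The first, Theorem~\ref{hard}, says that the colouring problem for non-trivial $\cP$ and $\cQ$ is NP-hard whenever $\cO\subseteq\cP$ and $\cM\subseteq\cQ$. Nothing else is assumed about the properties. This contains Farrugia's theorem, since a non-trivial additive property either equals $\cO$ or contains $\cM$. It also gives a colouring counterpart of the Lewis--Yannakakis theorem: $\cP\circ\cP\circ\cP$ is NP-hard to recognise for \emph{every} infinite non-trivial $\cP$ (Corollary~\ref{three}).

The second, Theorem~\ref{dich}, classifies the list problem for \emph{all} finitely defined properties. If a certain configuration, which we call a fork, can be repeated arbitrarily often with independent choices of colouring, then the problem is NP-complete. Otherwise it can be solved in time $n^{O(\log n)}$. Feder and Hell~\cite{FH} proved an alternative of this form for list matrix partitions. There the constraints are on pairs of vertices; here they may involve any fixed number of vertices, and the boundary has to be found differently.

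The third concerns the problem without lists. Theorem~\ref{mixed} gives the same alternative for every mixture of finitely defined additive and co-additive properties. Theorem~\ref{single} sharpens it to ``polynomial or NP-complete'', with an explicit list of the polynomial cases, when each colour forbids one graph of its own. The open case of~\cite{AFL} turns out to be polynomial.

Section~\ref{sec-def} collects the results that we quote. The three main results are proved in Sections~\ref{sec-hard}, \ref{sec-dich} and~\ref{sec-mixed}, in that order. Some consequences and two open questions are in Section~\ref{sec-related}.

\section{Definitions and results from earlier work}\label{sec-def}

The disjoint union of $G$ and $H$ is $G\cup H$, and $tG$ is the disjoint union of $t$ copies of $G$. The complements of the graphs in $\cP$ form the property $\overline{\cP}$. Replacing every $\cP_i$ by $\overline{\cP_i}$ does not change the complexity of either problem. A \emph{minimal forbidden graph} for $\cP$ is a graph outside $\cP$ whose proper induced subgraphs are all in $\cP$; for additive $\cP$ such graphs are connected. By Ramsey's theorem, every infinite property contains $\cO$ or $\cK$.

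A product of additive properties is additive. A product of non-trivial properties is non-trivial. To see this, take $F\notin\cP$ and $F'\notin\cQ$, and substitute a copy of $F'$ for each vertex of $F$. In a $(\cP,\cQ)$-colouring of the result, each copy of $F'$ would have a vertex of colour~1, and these vertices would induce $F$.

A non-trivial additive property is \emph{irreducible} if it is not the product of two non-trivial additive properties.

\begin{theorem}[\cite{Mi}, {\cite[Thm.~5.6]{FR}}]\label{uft}
Every non-trivial additive property is a product of irreducible ones, and these are determined up to order.
\end{theorem}

The next result is due to Mih\'ok~\cite{Mi} and to Broere and Bucko~\cite{BB}, and depends on~\cite[Thm.~5.3]{FR}. We use the form given in~\cite[Section~2]{AFL}.

\begin{theorem}\label{unique}
Let $\cR_1,\dots,\cR_n$ be irreducible additive properties. There is a graph $H$ with an $(\cR_1,\dots,\cR_n)$-colouring whose classes $U_1,\dots,U_n$ are non-empty, such that every other such colouring of $H$ arises from this one by permuting colours that have equal properties.
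\end{theorem}

\begin{theorem}[\cite{Sch}]\label{schaefer}
The satisfiability problem for conjunctions of constraints from a fixed finite set of Boolean relations is NP-complete, unless all the relations are closed under one of the following operations: constant $0$, constant $1$, $\wedge$, $\vee$, ternary majority, and $x+y+z \bmod 2$.
\end{theorem}

\begin{theorem}[\cite{FHKM}, {\cite[Thm.~3]{AFL}}]\label{sparse}
If $\cP$ has bounded clique number, $\cQ$ has bounded independence number, and both can be recognised in polynomial time, then so can $\cP\circ\cQ$.
\end{theorem}

\begin{theorem}[\cite{BY,TIAS}]\label{mis}
For fixed $t$, a graph in $\Free(tK_2)$ has polynomially many maximal independent sets, and they can be listed in polynomial time.
\end{theorem}

We also use the fact that 2-SAT can be solved in polynomial time.

\section{Hardness for induced-hereditary properties}\label{sec-hard}

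This section is devoted to the following result.

\begin{theorem}\label{hard}
Let $\cP$ and $\cQ$ be non-trivial properties with $\cO\subseteq\cP$ and $\cM\subseteq\cQ$. Then it is NP-hard to recognise $\cP\circ\cQ$.
\end{theorem}

Call a sequence $(\cP_1,\dots,\cP_k)$ of non-trivial properties \emph{crowded} if, in this sequence or in the sequence of complements, either three terms contain $\cO$, or one term contains $\cO$ and another contains $\cM$. Take for $\cP$ a suitable term containing $\cO$, and for $\cQ$ the product of the other terms. Since $\cM\subseteq\cO\circ\cO$, we obtain:

\begin{corollary}\label{crowded}
The colouring problem for a crowded sequence is NP-hard.
\end{corollary}

The proof of Theorem~\ref{hard} passes to a maximal additive property inside $\cP\circ\cQ$. A fixed amount of padding can force a colouring to resemble an additive one only on small subgraphs, so we first need a stronger form of Farrugia's theorem. A colouring is an \emph{$N$-local $(\cP,\cQ)$-colouring} if its restriction to any set of at most $N$ vertices is a $(\cP,\cQ)$-colouring.

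The splitter below is modelled on the replicator of~\cite{F}, and the encoding by orientations on the constraint logic of Hearn and Demaine~\cite{HD}.

\begin{lemma}\label{gadgets}
Let $\cP$ and $\cQ$ be non-trivial additive properties, not both equal to $\cO$. There are a constant $N$ and a polynomial-time construction that turns a 3-SAT formula $\varphi$ into a graph $G$ with non-empty lists, such that:
\begin{itemize}
\item[(a)] if $\varphi$ is satisfiable, then $G$ has a $(\cP,\cQ)$-colouring from its lists;
\item[(b)] if $G$ has an $N$-local $(\cP,\cQ)$-colouring from its lists, then $\varphi$ is satisfiable.
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry we may assume $K_2\in\cQ$. We refer to the two colours as $\cP$ and $\cQ$. We are in \emph{Case 1} if one of the properties has a minimal forbidden graph that is not complete. Otherwise we are in \emph{Case 2}, where $\cP=\Free(K_a)$ and $\cQ=\Free(K_b)$ with $a\ge2$ and $b\ge3$.

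Each gadget has a colour of its own and some distinguished vertices, its \emph{ports}. Ports may take either colour, while the other vertices must take the colour of the gadget. A port that takes the other colour \emph{deviates}. We use four kinds of gadget, each with some \emph{intended states}.
\begin{itemize}
\item A \emph{wire}, of either colour, is a minimal forbidden graph for that colour with two ports. In the intended states exactly one port deviates.
\item A \emph{clause}, of colour $\cQ$, is a minimal forbidden graph for $\cQ$ with three ports. In the intended states exactly one port deviates.
\item A \emph{valve} is a minimal forbidden graph for its colour with two ports. In Case 1 we choose it with non-adjacent ports, and in Case 2 we give it colour $\cP$. In the intended states one or both ports deviate.
\item A \emph{splitter} has colour $\cP$. Choose a minimal forbidden graph $F$ for $\cP$, a vertex $x$ of $F$ and a component $C$ of $F-x$, with $|V(C)|$ as small as possible over all such choices. Form $J$ from $F$ by adding a second copy $C'$ of $C$, attached to $x$ in the same way as $C$. The ports are $x$, a vertex $y$ of $C$, and its copy $z$ in $C'$. In the intended states the set of deviating ports is $\{x\}$ or $\{y,z\}$.
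\end{itemize}

In every intended state the non-deviating vertices induce a graph with the gadget's property. Only the splitter needs checking. By additivity $J-x\in\cP$. If $J-y-z$ contained a minimal forbidden graph $F'$, then $F'$ would meet both $C$ and $C'$, because $F-y\in\cP$. Being connected, $F'$ would contain $x$, and $F'-x$ would have a component inside $C-y$, contrary to our choice. Note also that in intended states the deviating ports are independent, except that in a valve of Case 2 they may induce $K_2\in\cQ$.

We may assume that every literal occurs in $\varphi$ and that each clause has exactly three occurrences of literals. We build a simple graph, the \emph{network}, whose nodes are gadgets. For each literal take a rooted binary tree whose leaves are valves, one for each occurrence of the literal, and whose other nodes are splitters. Join the roots of complementary literals, and join each valve to the clause of its occurrence. Assign the ports of each node bijectively to its edges, with $y$ and $z$ assigned to the edges that lead to the children of a splitter. Finally, subdivide each edge whose ends have the same colour by a wire of the other colour.

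The graph $G$ is obtained from disjoint copies of the gadgets by identifying the two ports assigned to each edge of the network. Each gadget is an induced subgraph of $G$. Each port lies in two gadgets of different colours, so it deviates in exactly one of them; we say that its edge \emph{enters} that gadget. Thus assignments of colours from the lists correspond to orientations of the network.

(b) Let $N$ be the largest order of a gadget. In an $N$-local colouring, every wire, clause and valve is entered by some edge. In a splitter, $x$ deviates or both $y$ and $z$ do, since $J-C$ and $J-C'$ are copies of $F$. The condition on wires implies that each edge of the unsubdivided network enters at most one of its ends.

Call a literal true if the edge between the two roots enters the root of its tree. Complementary literals are not both true. If a literal is not true then, by induction from the root, no node of its tree is entered from above. Each of its valves is therefore entered by the edge from its clause, and this edge does not enter the clause. Hence every clause contains a true literal.

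(a) Given a satisfying assignment, direct each edge between roots towards the true literal. Direct the trees of true literals away from their roots, and the other trees towards their roots. For each clause choose one true occurrence, and direct its edge to the clause and the other two edges to their valves. Subdivided edges keep their direction. Every gadget is now in an intended state.

In Case 1, every monochromatic edge lies in a gadget of its own colour, and gadgets of the same colour are disjoint. So we have a $(\cP,\cQ)$-colouring by additivity. In Case 2 it is enough to see that every clique of $G$ lies in one gadget. This is clear if the clique contains a vertex that is not a port. A clique of ports corresponds to pairwise incident edges of the network, and these have a common end because the network is simple and bipartite.
\end{proof}

Farrugia and Richter~\cite{FR} asked whether the factors of an additive property must be additive. The next lemma lets us avoid that question, by finding additive factors inside the given ones.

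\begin{lemma}\label{core}
Let $\cP$ and $\cQ$ be non-trivial properties containing $\cO$, and let $\cR$ be a maximal additive property contained in $\cP\circ\cQ$. For every $N$ there are an integer $t\ge1$ and a graph $Z\in\cR$ for which the following holds. Given any graph $X$ and any $(\cP,\cQ)$-colouring of $t(Z\cup X)$, there are non-trivial additive properties $\cP'$ and $\cQ'$, with $\cR=\cP'\circ\cQ'$, such that one of the $t$ copies of $X$ has an $N$-local $(\cP',\cQ')$-colouring as its restriction.
\end{lemma}

\begin{proof}
Let $Z_t$ be the disjoint union of all graphs in $\cR$ with at most $t$ vertices, one of each isomorphism type. Suppose that, for every $t$, the pair $(t,Z_t)$ fails, as shown by a colouring of $t(Z_t\cup X_t)$. Call the $t$ copies of $Z_t\cup X_t$ \emph{blocks}. For a graph $F$, let $a_t(F)$ and $b_t(F)$ be the numbers of blocks that contain an induced copy of $F$ in colour 1 and in colour 2, respectively. By a diagonal argument, we can restrict $t$ to an infinite set on which each of these countably many sequences is either bounded or tends to infinity.

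Let $\cP'$ consist of the disjoint unions of graphs $F$ with $a_t(F)\to\infty$, and define $\cQ'$ similarly from $b_t$. These are additive properties. For large $t$, the terms of such a union can be found in different blocks, so $\cP'\subseteq\cP$ and $\cQ'\subseteq\cQ$.

Let $G\in\cR$. For large $t$, every block contains $G$, so at least $t/2^{|V(G)|}$ blocks colour it in the same way. One colouring of $G$ does this for infinitely many $t$, and it is a $(\cP',\cQ')$-colouring. Thus $\cR\subseteq\cP'\circ\cQ'\subseteq\cP\circ\cQ$, and maximality gives $\cR=\cP'\circ\cQ'$.

If $K_1\notin\cP'$, then $\cR=\cQ'\subseteq\cQ$, and $\cO\circ\cR$ is an additive property contained in $\cP\circ\cQ$. It contains the minimal forbidden graphs of $\cR$, which exist because $\cP\circ\cQ$ is non-trivial. This contradicts maximality. So $\cP'$ is non-trivial, and likewise so is $\cQ'$.

There are finitely many graphs $F\notin\cP'$ with at most $N$ vertices, and $a_t(F)$ is bounded for each of them. The same holds for $\cQ'$ and $b_t$. So for large $t$ the colouring of some block is an $N$-local $(\cP',\cQ')$-colouring, a contradiction.
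\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
By Zorn's lemma there is a maximal additive property $\cR$ with $\cO\circ\cM\subseteq\cR\subseteq\cP\circ\cQ$. Let $\cR=\cR_1\circ\cdots\circ\cR_n$ be its factorisation into irreducible properties. Lemma~\ref{core}, with $X$ the null graph, shows that $n\ge2$.

Take $H$ and $U_1,\dots,U_n$ from Theorem~\ref{unique}. For each $j$, choose a vertex of $H$ outside $U_j$, and let $A_j$ be its set of neighbours in $U_j$. This vertex cannot be recoloured with $j$, so
\begin{equation}\label{strict}
\text{adding to $H[U_j]$ a vertex with neighbourhood $A_j$ gives a graph not in $\cR_j$.}
\end{equation}

For each non-empty proper subset $I$ of $\{1,\dots,n\}$, let $\cR_I$ be the product of the $\cR_i$ with $i\in I$, and let $I^c$ be the complement of $I$. The properties $\cR_I$ and $\cR_{I^c}$ are not both $\cO$, since $K_3\in\cO\circ\cM\subseteq\cR$. Given a formula $\varphi$, let $G_I$ be the graph that Lemma~\ref{gadgets} produces for $(\cR_I,\cR_{I^c})$.

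Form $X$ from the disjoint union of $H$ and all the $G_I$ by adding the following edges. A vertex of $G_I$ with list $\{1\}$ is joined to $A_j$ for every $j\notin I$. A vertex of $G_I$ with list $\{2\}$ is joined to $A_j$ for every $j\in I$. Choose $N$ larger than $|V(H)|$ and than all the constants supplied by Lemma~\ref{gadgets}, and take $t$ and $Z$ from Lemma~\ref{core}. Only the graphs $G_I$ depend on $\varphi$, so $t(Z\cup X)$ can be built in polynomial time. We claim that it is in $\cP\circ\cQ$ if and only if $\varphi$ is satisfiable.

Suppose that $\varphi$ is satisfiable. Colour each $G_I$ from its lists, and refine this to an $(\cR_1,\dots,\cR_n)$-colouring, using the colours in $I$ for the first class and those in $I^c$ for the second. Give $U_j$ colour $j$. No vertex of colour $j$ in any $G_I$ is adjacent to $U_j$. By additivity $X\in\cR$, and so $t(Z\cup X)\in\cR\subseteq\cP\circ\cQ$.

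Conversely, suppose that $t(Z\cup X)\in\cP\circ\cQ$. By Lemma~\ref{core}, $X$ has an $N$-local $(\cP',\cQ')$-colouring for some non-trivial additive factorisation $\cR=\cP'\circ\cQ'$. By Theorem~\ref{uft}, $(\cP',\cQ')=(\cR_J,\cR_{J^c})$ for some $J$. The colouring of $H$ can then be refined to an $(\cR_1,\dots,\cR_n)$-colouring. By Theorem~\ref{unique}, its first class is $U=\bigcup_{i\in I}U_i$ for a set $I$ with $(\cR_I,\cR_{I^c})=(\cP',\cQ')$.

Suppose that a vertex $v$ of $G_I$ with list $\{2\}$ has colour 1. Then $X[U\cup\{v\}]\in\cR_I$, and we colour this graph with the $\cR_i$, $i\in I$. Deleting $v$ and adding the classes $U_j$, $j\notin I$, gives a colouring of $H$. By Theorem~\ref{unique}, the class of $v$ is therefore $U_i\cup\{v\}$ for some $i\in I$, and its property is $\cR_i$. This contradicts~\eqref{strict}. Lists $\{1\}$ are respected for the same reason. Now Lemma~\ref{gadgets}(b), applied to $G_I$, shows that $\varphi$ is satisfiable.
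\end{proof}

\section{A dichotomy for finitely defined properties}\label{sec-dich}

Throughout this section $\cP_1,\dots,\cP_k$ are non-trivial and finitely defined. Let $\cF_c$ be the set of minimal forbidden graphs for $\cP_c$, and let $r\ge2$ be the largest order of any of these graphs.

\begin{definitions}
A \emph{pattern} in a graph $G$ is an assignment of colours to a set $T\subseteq V(G)$. It is \emph{proper} if it is a $(\cP_1,\dots,\cP_k)$-colouring of $G[T]$. Patterns are \emph{compatible} if they agree wherever they overlap and their union is proper.

A \emph{fork} is a pair $(T,\Phi)$, where $\Phi$ is a set of patterns on $T$, such that either
\begin{itemize}
\item[(i)] $|T|=1$ and $|\Phi|=3$; or
\item[(ii)] for some colour $c$, $G[T]$ is a copy of a graph in $\cF_c$, and every set of at most two vertices of $T$ is coloured entirely with $c$ by some pattern in $\Phi$.
\end{itemize}
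A set of forks is \emph{free} if every choice of one pattern from each fork gives compatible patterns. The sequence $(\cP_1,\dots,\cP_k)$ is \emph{wild} if there are graphs with arbitrarily large free sets of forks, and \emph{tame} otherwise.
\end{definitions}

For example, $(\cO,\Free(K_3))$ is wild. Take many disjoint triangles, each with the three patterns in which exactly one vertex has colour~1. Note that a fork in a free set has at least two patterns, since a fork of type (ii) with only one pattern would colour all of $T$ with $c$.

\begin{theorem}\label{tame}
For a tame sequence, the list problem on graphs with $n$ vertices can be solved in time $n^{O(\log n)}$.
\end{theorem}

\begin{theorem}\label{wild}
For a wild sequence, the list problem is NP-complete.
\end{theorem}

Together with Lemma~\ref{template} below, these give:

\begin{dichotomy}\label{dich}
The list problem for non-trivial finitely defined properties is NP-complete if they form a wild sequence, and is solvable in time $n^{O(\log n)}$ otherwise. One can decide from $\cF_1,\dots,\cF_k$ which case holds.
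\end{dichotomy}

We begin with the algorithm. Its potential function counts free sets, much as Alon, Hanneke, Holzman and Moran~\cite{AHHM} count shattered sets in order to disambiguate partial concept classes.

\begin{proof}[Proof of Theorem~\ref{tame}]
Let $G$ be the input, and let $\pi$ be a proper pattern. A set of forks in $G$ is \emph{$\pi$-free} if every choice of one pattern from each fork, together with $\pi$, gives compatible patterns. Let $s(\pi)$ be the number of $\pi$-free sets. The empty set is one of them, so $s(\pi)\ge1$. There are $O(n^r)$ forks, and free sets have bounded size. Hence $s(\pi)\le n^{O(1)}$, and $s(\pi)$ can be computed in polynomial time. We put $s(\pi\cup\alpha)=0$ if $\pi$ and $\alpha$ are not compatible.

Let $q=k^r$. Call a pattern $\alpha$ on at most $r$ vertices \emph{likely} for $\pi$ if
\[ s(\pi\cup\alpha)>(1-1/q)\,s(\pi). \]

We claim that every fork $f=(T,\Phi)$ has a pattern that is not likely. We may assume that each $\alpha\in\Phi$ is compatible with $\pi$; then $2\le|\Phi|\le q$. A $(\pi\cup\alpha)$-free set is $\pi$-free, and it cannot contain $f$, since another pattern of $f$ disagrees with $\alpha$. Suppose that exactly $z$ sets $\cX$ are $(\pi\cup\alpha)$-free for every $\alpha\in\Phi$. The $z$ sets $\cX\cup\{f\}$ are then $\pi$-free, but are not $(\pi\cup\alpha)$-free for any $\alpha\in\Phi$. Therefore
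\[ \sum_{\alpha\in\Phi}s(\pi\cup\alpha)\le|\Phi|\,z+(|\Phi|-1)\bigl(s(\pi)-2z\bigr)\le(|\Phi|-1)\,s(\pi), \]
and the claim follows by averaging.

For each proper $\pi$ we now form an instance of 2-SAT. By the claim, each vertex has at most two likely colours; we require it to take one that is both likely and in its list. Next suppose that $T$ induces a graph in $\cF_c$. By the claim, the likely patterns on $T$ do not form a fork. So there is a set $S\subseteq T$, with $|S|\le2$, that no likely pattern on $T$ colours entirely with $c$. We choose one such $S$, and require that some vertex of $S$ does not have colour $c$. If a vertex has no available colour, or $S$ is empty, the instance is unsatisfiable. Every solution of this instance is a colouring of $G$ from its lists.

Conversely, let $\sigma$ be a colouring of $G$ from its lists. Start with $\pi$ empty. While some restriction $\alpha$ of $\sigma$ to at most $r$ vertices is not likely for $\pi$, replace $\pi$ by $\pi\cup\alpha$. Each step multiplies $s(\pi)$ by at most $1-1/q$, and $\pi$ stays proper, so there are $O(\log n)$ steps. At the end all these restrictions are likely, and so $\sigma$ solves the instance formed from $\pi$. It is therefore enough to try all proper patterns $\pi$ on $O(\log n)$ vertices.
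\end{proof}

For the hardness proof we put large free sets into a regular form. Let $Z$ and $D$ be finite sets, let $\Gamma$ be a graph on $Z\cup(D\times\mathbb N)$, and let $\Phi$ be a set of maps from $Z\cup D$ to the colours. The elements of $D$ are \emph{positions}, the sets $D\times\{i\}$ are \emph{rows}, and the sets $\{p\}\times\mathbb N$ are \emph{columns}. We regard $\Phi$ as a set of patterns on each $T_i=Z\cup(D\times\{i\})$. These data form a \emph{template} if:
\begin{itemize}
\item every increasing map $\mathbb N\to\mathbb N$, acting on the rows and fixing $Z$, embeds $\Gamma$ in itself as an induced subgraph; and
\item the $(T_i,\Phi)$ are distinct forks and form a free set.
\end{itemize}
Each column of a template is an independent set or a clique.

\begin{lemma}\label{template}
The sequence is wild if and only if it has a template. In particular, wildness is decidable.
\end{lemma}

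\begin{proof}
A template clearly gives arbitrarily large free sets. Conversely, take a large free set, and write the vertex set of each fork as a tuple. By Ramsey's theorem there is a long sequence of these forks with the following regularity. They all induce the same labelled graph and have the same set of patterns; and the equalities and adjacencies between the entries of the $i$th and $j$th tuples are the same for all $i<j$. Comparing three tuples shows that a vertex shared by two of them occupies the same place in all of them. Such vertices form $Z$, and the other places form $D$. There are finitely many possibilities for all these data, so one of them occurs for arbitrarily long sequences. It defines a template.

In a template $|Z\cup D|\le r$, and $\Gamma$ is determined by $Z$ and two rows. Since forbidden graphs have at most $r$ vertices, freeness can be checked on the first $r$ rows. So a finite search decides whether a template exists.
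\end{proof}

\begin{proof}[Proof of Theorem~\ref{wild}]
The problem is in NP. By Corollary~\ref{crowded} we may assume that the sequence is not crowded. Fix a template. If its forks had type (i), its single column would show that three of the properties contain $\cO$, or that three contain $\cK$. So the forks have type (ii), for some colour $c$.

Let $D_0\subseteq D$ be the set of positions at which the members of $\Phi$ do not all agree. By freeness they all agree on $Z$. By (ii), they give colour $c$ to every element of $Z\cup(D\setminus D_0)$.

\medskip\noindent{\bf Step 1: a ternary relation.}
For a colour $e$ and sets $S_1,\dots,S_h\subseteq D_0$, let $\Gamma_e(S_1,\dots,S_h)$ be the subgraph of $\Gamma$ induced by the sets $S_i\times\{i\}$, together with $Z$ and $(D\setminus D_0)\times\{1,\dots,h\}$ if $e=c$. A family of subsets of $D_0$ is \emph{$e$-admissible} if $\Gamma_e(S_1,\dots,S_h)\in\cP_e$ for every finite sequence $S_1,\dots,S_h$ of its members.

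By freeness, $\{\alpha^{-1}(e)\cap D_0 \mid \alpha\in\Phi\}$ is $e$-admissible. Extend it to a maximal $e$-admissible family $\cD_e$, which is then closed under taking subsets. For each $S'\subseteq D_0$ outside $\cD_e$, maximality provides a \emph{witness}: a sequence of members of $\cD_e\cup\{S'\}$ whose graph $\Gamma_e$ is not in $\cP_e$. Let $\ell$ bound the lengths of these witnesses, over all $e$ and $S'$.

The family $\cD_c$ contains every subset of $D_0$ of size at most two, but it does not contain $D_0$. Let $S$ be a minimal subset of $D_0$ outside $\cD_c$, and choose distinct $p_1,p_2,p_3\in S$. Since $p_j\in D_0$, there is a colour $c_j\ne c$ with $\{p_j\}\in\cD_{c_j}$.

For a \emph{state} $x\in\{0,1\}^3$, let $\alpha_x$ be the colouring of $S$ that gives $p_j$ colour $c_j$ when $x_j=1$, and gives all other positions colour $c$. Define
\[ \rho=\{x \mid \alpha_x^{-1}(e)\in\cD_e\text{ for every colour }e\}. \]
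The minimality of $S$ and the closure of the $\cD_e$ under subsets give
\begin{equation}\label{rho}
000\notin\rho,\qquad 100,\,010,\,001\in\rho,\qquad 111\in\rho\ \Rightarrow\ 110\in\rho.
\end{equation}
Thus $\rho$ is not closed under majority. If it were closed under $x+y+z$, it would contain $111$, then $110$, and then $100+010+110=000$. The relation $\ne$ is closed under none of the other four operations of Theorem~\ref{schaefer}. So satisfiability for $\{\rho,\ne\}$ is NP-complete, and we shall reduce it to the list problem.

\medskip\noindent{\bf Step 2: bundles.}
We keep certain vertices of $\Gamma$, and give them lists. We keep $Z$, with lists $\{c\}$. In an \emph{open row} we keep the positions in $S\cup(D\setminus D_0)$; position $p_j$ has list $\{c,c_j\}$, and the others have list $\{c\}$. A colouring from the lists thus puts each open row in some state $x$. For $S'\in\cD_e$, in an \emph{$(e,S')$-row} we keep the positions in $S'$, and also those in $D\setminus D_0$ if $e=c$; they all have list $\{e\}$.

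A \emph{filler} consists of $\ell$ consecutive repetitions of a sequence of rows that includes an $(e,S')$-row for every $e$ and every $S'\in\cD_e$. A \emph{bundle} is an interval of rows in which $m$ open rows alternate with $m+1$ fillers. Here $m\ge8\ell$ is a multiple of 8, to be fixed in Step 3. Our instance will consist of $Z$ and several disjoint bundles. We need two facts.

First, if every open row has a state in $\rho$, then we have a $(\cP_1,\dots,\cP_k)$-colouring. Indeed, the vertices of colour $e$ induce a graph contained, as an induced subgraph, in some $\Gamma_e(S_1,\dots,S_h)$ with all $S_i\in\cD_e$.

Second, in any $(\cP_1,\dots,\cP_k)$-colouring of $Z$ and one bundle from the lists, a state $x$ taken by at least $\ell$ open rows belongs to $\rho$. Otherwise $S'=\alpha_x^{-1}(e)\notin\cD_e$ for some $e$. We can select rows of the bundle that spell out the witness for $e$ and $S'$, using open rows in state $x$ for the terms $S'$, and rows of fillers for the other terms. This exhibits a graph of colour $e$ that is not in $\cP_e$.

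\medskip\noindent{\bf Step 3: links.}
\emph{Port} $j$ of a bundle is the set of the $m$ vertices in position $p_j$ of its open rows. Its \emph{kind} is independent or complete, according to the column of $p_j$. Every finite part of this column is in both $\cP_c$ and $\cP_{c_j}$.

Suppose that the column is independent. As the sequence is not crowded, $\cP_c$ and $\cP_{c_j}$ are the only terms containing $\cO$, and neither contains $\cM$. The complementary statement holds if the column is complete. Hence ports $j$ and $j'$ of the same kind have $c_j=c_{j'}$. Moreover, there is a $t$ such that $\cP_c$ and $\cP_{c_j}$ both exclude $tK_2$ when port $j$ is independent, and both exclude $\overline{tK_2}$ when it is complete.

For large $m$ there is a bipartite graph $W$, with $m$ vertices on each side, in which any two sets of $m/8$ vertices on opposite sides contain an induced $tK_2$ between them. To see this, choose the edges independently with probability $1/2$. A given pair of sets contains $\lfloor m/8t\rfloor^2$ edge-disjoint $t\times t$ blocks, each of which induces $tK_2$ with probability at least $2^{-t^2}$. So the pair fails with probability $e^{-\Omega(m^2)}$, and there are at most $4^m$ pairs. Fix such an $m$ and $W$.

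To \emph{link} two ports of the same kind in different bundles, replace the edges between them by a copy of $W$ if they are independent, and by the bipartite complement of $W$ if they are complete. To \emph{fix} a port, reduce its lists to $\{c\}$.

We claim that the resulting graph has a colouring from its lists if and only if each bundle can be given a state in $\rho$, so that linked ports have different values and fixed ports have value 0. Given such states, put every open row in the state of its bundle. The pairs of vertices altered by links have different colours, so the first fact of Step 2 still applies. Conversely, given a colouring, assign to each bundle a state taken by at least $m/8$ of its open rows. Links alter nothing inside a bundle, so this state is in $\rho$ by the second fact. If two linked ports had the same value, then $m/8$ vertices of each would share a colour, and this colour class would contain the excluded graph $tK_2$ or $\overline{tK_2}$.

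\medskip\noindent{\bf Step 4: the reduction.}
By~\eqref{rho}, any one port of a new bundle can take either value. So two ports of the same kind can be forced to be equal, by linking both to a port of a new bundle.

Now let $u$ and $w$ be ports of different kinds, with indices $i$ and $j$. Take two new bundles, and in each fix the port whose index is neither $i$ nor $j$. Force ports $i$ and $j$ of the first bundle to equal $u$ and $w$, and link ports $i$ and $j$ of the second to $u$ and $w$. By~\eqref{rho}, the first bundle excludes $u=w=0$, the second excludes $u=w=1$, and both allow $u\ne w$.

We can therefore impose $\ne$, and hence also $=$, between any two ports of different bundles, using a bounded number of new bundles. Given an instance of satisfiability for $\{\rho,\ne\}$, represent each variable by port 1 of a bundle of its own. Represent each $\rho$-constraint by a bundle whose three ports are forced to equal the corresponding variables, and impose the $\ne$-constraints directly. Bundles have constant size, so this is a polynomial-time reduction.
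\end{proof}

\section{Additive and co-additive properties}\label{sec-mixed}

We now return to the problem without lists. Crowded sequences are covered by Corollary~\ref{crowded}, and the others have a very restricted form.

\begin{theorem}\label{mixed}
Let $\cP_1,\dots,\cP_k$ be non-trivial properties, each of them additive or co-additive. If the sequence is not crowded, then one of the following holds.
\begin{itemize}
\item[A.] No term contains both $\cO$ and $\cK$. The colouring problem is then polynomial, provided that each term can be recognised in polynomial time.
\item[B.] Up to order and complementation, $k=2$, $\cP_1=\cO$, and $\cP_2$ is co-additive and contains $\cO$ but not $\cM$. The colouring problem is then polynomially equivalent to the list problem.
\end{itemize}
Consequently, if the terms are finitely defined then, whether or not the sequence is crowded, the colouring problem is NP-complete or solvable in time $n^{O(\log n)}$.
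\end{theorem}

For any graph $F$, either $F$ or $\overline F$ is connected, so $\Free(F)$ is additive or co-additive. For these properties we can say more.

\begin{theorem}\label{single}
Let $F_1,\dots,F_k$ be graphs with at least two vertices each. The colouring problem for $(\Free(F_1),\dots,\Free(F_k))$ is polynomial in the following cases, and NP-complete in all others.
\begin{itemize}
\item[(a)] Each $F_i$ is complete or edgeless. At most two are complete, and if two are, both are $K_2$. At most two are edgeless, and if two are, both are $\overline{K_2}$.
\item[(b)] Up to order and complementation, $k=2$, $F_1=K_2$, and $F_2$ is one of $K_2\cup K_1$, $2K_2$ and $K_2\cup2K_1$.
\end{itemize}
\end{theorem}

The algorithms for (b) come from the next result. Its first case includes $\Free(K_2\cup K_1)$, which was already known to be polynomial (see~\cite{AFL}). It also includes $\Free(2K_2)$, the property $\Free(2K_2,P_4)$ singled out in~\cite{AFL}, and the chain graphs $\Free(2K_2,K_3,C_5)$.

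\begin{theorem}\label{poly}
The property $\cO\circ\cQ$ can be recognised in polynomial time if either
\begin{itemize}
\item[(a)] $2K_2\notin\cQ$, and $\cQ=\Free(\cF)$ for a finite set $\cF$ of graphs with independence number at most two; or
\item[(b)] $\cQ=\Free(K_2\cup2K_1)$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{mixed}]
Every additive term contains $\cO$, and either equals $\cO$ or contains $\cM$. The complementary statement holds for co-additive terms.

Suppose that no term contains both $\cO$ and $\cK$. Then the additive terms have bounded clique number. There are at most two of them, and if there are two then both equal $\cO$, so that their product consists of the bipartite graphs. The co-additive terms satisfy the complementary statements, and Theorem~\ref{sparse} gives A.

Otherwise we may assume that $\cP_2$ is co-additive and contains $\cO$, and hence contains $\overline{\cM}$. No other term can contain $\cK$, so all other terms are additive and contain $\cO$. As the sequence is not crowded, $k=2$ and neither term contains $\cM$; thus $\cP_1=\cO$.

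It remains to remove the lists in this case. Let $F$ be a minimal forbidden graph for $\cP_2$, and let $x$ be a vertex of $F$. Given a graph with non-empty lists, add a vertex $z$ with list $\{1\}$, adjacent to the vertices with list $\{2\}$. For each vertex $v$ with list $\{1\}$, including $z$, add two copies of $F-x$. Attach each copy to $v$ so as to form $F$, and join it completely to all vertices of the final graph outside itself and $v$.

A colouring from the lists extends to the new graph: give $z$ colour 1 and the copies colour 2, and use co-additivity. Conversely, in any colouring of the new graph, the independent set of colour 1 misses one of the two copies added for $v$. So $v$ has colour 1. In particular $z$ has colour 1, and the vertices with list $\{2\}$ have colour 2.

The last assertion now follows from Corollary~\ref{crowded} and Theorem~\ref{dich}.
\end{proof}

For Theorem~\ref{poly} we need a simple way of recovering one side of an almost complete bipartite graph.

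\begin{lemma}\label{biclique}
Given disjoint independent sets $X$ and $Y$ in a graph, one can list in polynomial time a family $\cC(X,Y)$ of sets with the following property. If $I$ is independent, and every vertex of $X\setminus I$ has at most one non-neighbour in $Y\setminus I$, then $X\setminus I$ or $Y\setminus I$ is in $\cC(X,Y)$.
\end{lemma}

\begin{proof}
List the sets $N(x)\cap Y$ for $x\in X$, the sets obtained from these by adding one vertex of $Y$, and the sets $\{x\in X \mid |N(x)\cap Y|\ge s\}$ for all integers $s$. Put $s=|Y\setminus I|-1$. Every vertex of $X\setminus I$ has at least $s$ neighbours in $Y$. If no vertex of $X\cap I$ does, then $X\setminus I$ is listed. If some $x\in X\cap I$ does, then $N(x)\cap Y$ is contained in $Y\setminus I$ and misses at most one of its vertices, so $Y\setminus I$ is listed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}]
A \emph{solution} for $G$ is an independent set $I$ with $G-I\in\cQ$. We add the vertices one at a time, in the manner of iterative compression~\cite{RSV} and of the algorithm for the stubborn problem in~\cite{CPPW}. So we may assume that we know a solution $X$ for $G-v$, for some vertex $v$. In both cases $3K_2\notin\cQ$, so $G-X\in\Free(4K_2)$. By Theorem~\ref{mis} we can try every maximal independent set $Y$ of $G-X$, and every solution $I$ lies in $X\cup Y$ for one of them. Write $X_1=X\setminus I$ and $Y_1=Y\setminus I$.

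Our first aim is a polynomial list of sets, computed without knowing $I$, one of which is a subset of $X_1\cup Y_1$ that meets every edge of $G[X_1\cup Y_1]$. We always list the empty set, so we may assume that there is such an edge.

In case (a), $G[X_1\cup Y_1]$ has no induced $2K_2$, so the neighbourhoods on each side are nested. Let $x_1,\dots,x_m$ be the vertices of $X_1$ that have neighbours in $Y_1$, ordered so that the sets $N_j=N(x_j)\cap Y_1$ satisfy $N_1\supseteq\cdots\supseteq N_m$. Choose $y_j\in N_j$ so that $M_j=N(y_j)\cap X_1$ is as small as possible. Then $M_j$ contains $x_1,\dots,x_j$ and is completely joined to $N_j$.

Let $\cC$ consist of the empty set and the members of $\cC(N(y)\cap X,\,N(x)\cap Y)$, over all $x\in X$ and $y\in Y$. By Lemma~\ref{biclique}, for each $j$ one of $M_j$ and $N_j$ is in $\cC$. Put $M_0=N_{m+1}=\emptyset$, and take the least $j\ge1$ with $N_j\in\cC$. Then $M_{j-1}\in\cC$, and $M_{j-1}\cup N_j$ meets every edge. So it is enough to list the unions of two members of $\cC$.

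In case (b), a vertex of $X_1$ that has a neighbour in $Y_1$ has at most one non-neighbour there, and the same holds with the sides exchanged. Take $y\in Y_1$ with a neighbour in $X_1$, and put $X'=N(y)\cap X$. By Lemma~\ref{biclique}, $\cC(X',Y)$ contains $Y_1$ or $X'\setminus I$, and the latter is $X_1$ with at most one vertex removed. So it is enough to list, for all $y\in Y$, the members of $\cC(N(y)\cap X,Y)$ with at most one vertex added.

Deleting the correct listed set from $X\cup Y$ leaves a set $B\supseteq I$ for which $B\setminus I$ is independent. We try each candidate $B$, and search for a solution $I$ of this form by 2-SAT, with one variable for each vertex of $B$. We require that each edge of $G[B]$ has exactly one end in $I$. We must also ensure that $I$ meets every induced copy of a forbidden graph. This is automatic if the copy has an edge inside $B$, and it is a clause of size at most two if the copy has at most two vertices in $B$. In case (a) there are no other copies.

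In case (b), each remaining copy consists of three independent vertices of $B$ and a vertex $w\notin B$ adjacent to exactly one of them. We test directly the sets $I$ with $|B\setminus I|\le1$. Otherwise we try all pairs of distinct vertices $u,u'\in B$, and require them to lie outside $I$. In a solution, each $w\notin B$ has either no neighbour, or at most one non-neighbour, in the independent set $B\setminus I$. So if $w$ is adjacent to $u$ or $u'$, we require that $I$ contains one of any two non-neighbours of $w$ in $B$. If $w$ is adjacent to neither, we require that $I$ contains all neighbours of $w$ in $B$. These conditions are necessary, they are clauses of size at most two, and they ensure that $I$ meets the remaining copies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}]
Cases (a) and (b) are polynomial by Theorems~\ref{sparse} and~\ref{poly}. All the problems are in NP, so by Corollary~\ref{crowded} we need only consider sequences that are not crowded. If A of Theorem~\ref{mixed} holds, then each $F_i$ is complete or edgeless, and we are in case (a). If B holds, then $F_1=K_2$, and $F=F_2$ is a disconnected matching with at least one edge. If $F$ has at most four vertices, we are in case (b).

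Suppose that $F$ has $f\ge5$ vertices. By Theorems~\ref{wild} and~\ref{mixed}, it is enough to show that $(\cO,\Free(F))$ is wild. Mark three independent vertices of $F$. Take any number of disjoint copies $T_i$ of $F$, and join each unmarked vertex to all vertices of the other copies. Give $T_i$ the three patterns in which one marked vertex has colour 1 and all other vertices have colour 2. This makes $T_i$ a fork, and we claim that these forks form a free set.

For any choice of patterns, the vertices of colour 1 are independent. Suppose that there is an induced copy of $F$ in colour 2. It has an edge, so it contains an unmarked vertex of some $T_i$. This vertex has degree at most one in the copy, so at most one vertex of the copy is outside $T_i$. The copy therefore consists of the $f-1$ vertices of colour 2 in $T_i$ and one other vertex. That vertex is adjacent to all $f-3\ge2$ unmarked vertices of $T_i$, which is impossible in a matching.
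\end{proof}

\section{Related results}\label{sec-related}

Every infinite property contains $\cO$ or $\cK$, so Corollary~\ref{crowded} has the following immediate consequence.

\begin{corollary}\label{three}
For every infinite non-trivial property $\cP$ and every $k\ge3$, it is NP-hard to decide whether a graph can be partitioned into $k$ parts with property $\cP$. The colouring problem is also NP-hard for every sequence of non-trivial properties of which at least five are infinite.
\end{corollary}

Unless $\mathrm P=\mathrm{NP}$, the numbers three and five are best possible, as $(\cO,\cO)$ and $(\cO,\cO,\cK,\cK)$ show. For properties closed under taking subgraphs, which are called hereditary in~\cite{FR}, Theorem~\ref{hard} accounts for all the hardness that is not already present in the factors.

\begin{corollary}\label{monotone}
Let $\cP_1,\dots,\cP_k$ be non-trivial properties that are closed under taking subgraphs and can be recognised in polynomial time. The colouring problem is NP-hard if the sequence is crowded, and polynomial otherwise.
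\end{corollary}

\begin{proof}
Each infinite term contains $\cO$. So if the sequence is not crowded, at most two terms are infinite. We can try all possibilities for the colour classes of the finite terms. This leaves only the case of two infinite terms $\cP_1$ and $\cP_2$, neither containing $\cM$.

Their graphs have bounded matchings, and hence vertex covers of bounded size. So do their minimal forbidden graphs. Graphs with a bounded vertex cover are well-quasi-ordered by the induced subgraph relation, by Dickson's lemma. Hence the minimal forbidden graphs have at most $r$ vertices, for some $r$.

For each colour $i\in\{1,2\}$, guess a bounded vertex cover $C_i$ of its class. For each possible neighbourhood in $C_i$, also guess $r$ further vertices of the class with that neighbourhood, or all of them if there are fewer. Let $W_i$ be the set of these further vertices. Check that the guesses for the two colours are disjoint, that $W_i$ is independent, and that $G[C_i\cup W_i]\in\cP_i$. Allow a remaining vertex to take colour $i$ if it has no neighbour in $W_i$, and $r$ vertices of $W_i$ have the same neighbourhood in $C_i$ as it does. What is left is ordinary 2-colouring from lists.
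\end{proof}

In particular, unless $\mathrm P=\mathrm{NP}$, neither $\cO$ nor $\cM$ can be replaced in Theorem~\ref{hard} by a smaller property. A smaller property than $\cO$ is finite, and a smaller property than $\cM$ has a bounded number of edges.

Two questions remain open. We have not obtained polynomial algorithms for all tame sequences:

\medskip
Is the list problem polynomial for every tame sequence?

\medskip\noindent
Without lists, our results classify a sequence of finitely defined properties if it is tame, if it is crowded, or if each term is additive or co-additive. They do not cover the other sequences:

\medskip
Is the colouring problem NP-complete or quasi-polynomial for every sequence of finitely defined properties?

\end{document}
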